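\documentclass[twocolumn,pra,aps]{revtex4}
\usepackage{amsmath,amssymb}

\def\>{\rangle}
\def\<{\langle}
\def\sgn{\mathop{\mathrm{sgn}}}
\def\Ns{\mathcal{N}_s}

\begin{document}

\title{Exact stationary entanglement and the limits of an antimonotonic signature of chaos in coupled spin-1 kicked tops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the coupled kicked tops with spin $j=1$ and test the
conjectured antimonotonic relation between the rank correlation
coefficient $\eta_d$ of two entanglement evolutions and the stationary
log-negativity $\Ns$ of the non-Hermitian tops. For every kick strength
$k$ with positive imaginary part we find the exact threshold for a
stationary state and prove the sharp bound $\Ns<\log_2(3/2+\sqrt2)$.
For weakly coupled tops started at opposite classical fixed points we
derive $\eta_d$ analytically. The relation holds on the flanks of the
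resonances $k=2\pi n$ and is violated near $k=2\pi/3$. It originates in
a two-body resonance and not in classical chaos.
\end{abstract}
\maketitle

\textbf{Simulations have suggested that two coupled spin-1 tops carry a
signature of chaos: the more entangled their monitored stationary state,
the less their pure-state and mixed-state entanglement oscillations
agree. Here both quantities are calculated analytically. One resonance
controls both, which explains the observed trend. The same calculation
proves that the trend is not a general law.}

Entanglement production in coupled kicked tops is well studied in the
semiclassical regime \cite{miller,fujisaki,bandyo}, and the single top
\cite{haake} has been realized at small spin \cite{chaudhury}. For two
tops with $j=1$, Li and Xu \cite{lixu} introduced the coefficient
$\eta_d$ and the stationary entanglement $\Ns$, and observed numerically
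that one tends to fall where the other rises. They left the validity and
the cause of this relation open. The later exact results that we know
concern a single top. Ruebeck, Lin and Pattanayak \cite{ruebeck} solved
$j=1$ and argued that its entanglement is not directly tied to chaos.
Dogra, Madhok and Lakshminarayan \cite{dogra} solved $j=3/2$ and $j=2$ in
a symmetry-adapted basis, an approach that we borrow. Bhosale and
Santhanam \cite{bhosale} proved that quantum correlations are periodic in
$k$. Jarvis, Rose and Pattanayak \cite{jarvis} linked sharp features of
the entanglement at $j=2$ to Floquet degeneracies and revivals. A single
top with gain and loss was studied in Ref.~\cite{graefe}. None of these
later works determines $\eta_d$ or $\Ns$.

Let $E_1(t)$ be the log-negativity $\log_2\|\rho^\Gamma\|_1$
\cite{vidal} after $t$ kicks, starting from a product
$|\gamma_1\>|\gamma_2\>$ of spin coherent states. Let $E_2(t)$ be the
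same quantity for the equal mixture of $|\gamma_1\>|\gamma_2\>$ and
$|\gamma_2\>|\gamma_1\>$, and let $\Delta S$ be the entropy of this
mixture in bits. With $\Delta E_i(t)=E_i(t)-E_i(t-1)$ and real $k$,
\begin{equation}
\eta_d=\lim_{N\to\infty}\frac{\Delta S}{N}\sum_{t=1}^N
\sgn\Delta E_1(t)\,\sgn\Delta E_2(t). \label{eta}
\end{equation}
Monitoring is modeled by giving $k$ an imaginary part $\kappa>0$, and
$\Ns$ is the long-time log-negativity of the normalized state. We obtain
three results. (i) $\Ns$ is found exactly, together with its domain of
existence, Eq.~(\ref{threshold}), and its supremum, Eq.~(\ref{bound}).
(ii) For tops started at opposite poles of the precession axis and
coupled with strength $\varepsilon$, we prove
$\eta_d=1-\varepsilon g(k)+o(\varepsilon)$, with $g$ given by
Eq.~(\ref{g}). This establishes the antimonotonic relation on
$0<k\le\pi/3$ and disproves it below $k=2\pi/3$. (iii) For the same state
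and $k$ of order $\varepsilon$, $\eta_d$ tends to a function of the
weak-monitoring value of $\Ns$ alone, and $1-\eta_d$ lies between two
positive multiples of $\Ns$. No simulation is used.

The Floquet operator of the model \cite{miller,lixu} at $j=1$ is
\begin{equation}
\hat U=\hat V(\hat U_0\otimes\hat U_0),\qquad
\hat V=e^{-i\varepsilon\hat J_{z_1}\hat J_{z_2}},
\end{equation}
with $\hat U_0=e^{-ik\hat J_z^2/2}e^{-i\pi\hat J_y/2}$. We take
$0<\varepsilon<\pi/2$ and write
\begin{gather*}
c=\cos\varepsilon,\quad s=\sin\varepsilon,\quad u=e^{-ik/2},\quad q=u^2,\\
\sigma=|\sin(\mathrm{Re}\,k/2)|.
\end{gather*}
The Cartesian basis is defined by $\hat J_z|x\>=i|y\>$,
$\hat J_z|y\>=-i|x\>$, $\hat J_z|z\>=0$ and cyclic permutations. In it,
$\hat U_0$ maps $|x\>,|y\>,|z\>$ to $-|z\>,u|y\>,u|x\>$. The operator
$\hat J_{z_1}\hat J_{z_2}$ exchanges $|xx\>$ with $-|yy\>$ and $|xy\>$
with $|yx\>$, and it annihilates the other basis states. Hence $\hat U$
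splits into orthogonal blocks. On $a|xx\>+b|yy\>+d|zz\>$ it acts as
\begin{equation}
(a,b,d)\mapsto\big(q(cd+isb),\;q(cb+isd),\;a\big), \label{map}
\end{equation}
with eigenvalues given by
\begin{equation}
\lambda^3-cq\lambda^2-cq\lambda+q^2=0. \label{cubic}
\end{equation}
The other blocks are
\begin{align}
\hat U(|xz\>\pm|zx\>)&=\mp u(|xz\>\pm|zx\>),\label{blockB}\\
\hat U(|xy\>\pm|yx\>)&=-u(|zy\>\pm|yz\>),\nonumber\\
\hat U(|zy\>\pm|yz\>)&=qe^{\mp i\varepsilon}(|xy\>\pm|yx\>).\label{blockC}
\end{align}

We first take $k$ real and choose the coherent states along $\pm y$,
namely $(|z\>\pm i|x\>)/\sqrt2$. These are the classical fixed points at
the poles, $\gamma_1=-\gamma_2=i$ in the notation of Ref.~\cite{lixu}.
They are orthogonal, so $\Delta S=1$. The two product states evolve into
$|e\>\pm|o\>$, where
\begin{gather*}
|e\>=a|xx\>+b|yy\>+d|zz\>,\\
|o\>=\beta(|xz\>-|zx\>),\qquad\beta=iu^t/2,
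\end{gather*}
and $(a,b,d)$ starts from $(\frac12,0,\frac12)$. The coefficient matrix
of the pure state consists of the entry $b$ and a $2\times2$ block with
determinant $Z=ad+\beta^2$. Summing its singular values gives
$E_1=2\log_2f_1$, with
\begin{equation}
f_1=|b|+W,\qquad W=\sqrt{1-|b|^2+2|Z|}. \label{f1}
\end{equation}
The mixed state is $|e\>\<e|+|o\>\<o|$. Its partial transpose has the
eigenvalues $|b|^2$, $\pm|ab|$, $\pm|bd|$ and $\frac14\pm|ad|$, and a
remaining block with diagonal $|a|^2,|d|^2$ and off-diagonal entries
$-\frac14$. Since $|ad|\le\frac14$, we get $E_2=\log_2f_2$, with
\begin{equation}
f_2=\tfrac12+|b|^2+2|b|(|a|+|d|)+\sqrt{(|a|^2-|d|^2)^2+\tfrac14}.
\label{f2}
\end{equation}
Both evolutions depend on $k$ only through $q$. They are unchanged by
$q\to q^*$, as one sees by conjugating and replacing $b$ by $-b$. This is
the counterpart of the symmetries in Ref.~\cite{bhosale}, and it lets us
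assume $0<k<\pi$. It is convenient to write the amplitudes at time $t$ as
$u^t(a,b,d/u)$. In the new variables one period is
\begin{equation}
M:(a,b,d)\mapsto(cd+isub,\;cub+isd,\;a), \label{M}
\end{equation}
the initial vector is $\mathbf v_0=(\frac12,0,\frac u2)$, and
$Z=ad-u/4$ up to a phase.

The limit in Eq.~(\ref{eta}) exists for every initial state. Local
unitaries preserve entanglement, so $\Delta E_i$ is the change caused by
the last kick $\hat V$, and each term of Eq.~(\ref{eta}) is a fixed
function of $\hat U^t$. These powers are equidistributed in their
closure, a finite union of tori \cite{kuipers}. The function is bounded
and semialgebraic, so its discontinuities have measure zero \cite{bcr},
and its time average equals its average over the closure.

Call $(k,\varepsilon)$ \emph{generic} if the eigenvalues of $M$ satisfy
no relation $\mu_1^{n_1}\mu_2^{n_2}\mu_3^{n_3}=1$ with integers $n_l$ not
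all zero. For the polar initial state, $\eta_d$ is then an average over
\begin{equation}
(a,b,d)=\sum_{l=1}^3e^{i\phi_l}P_l\mathbf v_0, \label{torus}
\end{equation}
where the $P_l$ are the spectral projectors of $M$ and the $\phi_l$ are
independent and uniform.

For each $\varepsilon$, all but countably many $k$ are generic. To see
this, note that $\mu^3-cu\mu^2-c\mu+u=0$. The product of
$\mu_1^{n_1}\mu_2^{n_2}\mu_3^{n_3}-1$ over all orderings of the roots is
a Laurent polynomial in $u$, and we must show that it is not identically
zero. Otherwise one relation would hold for all large complex $u$, where
$\mu_1\sim cu$ and $\mu_{2,3}\to\pm c^{-1/2}$. Taking moduli forces
$n_1=0$ and $n_2=-n_3\neq0$. Then $\mu_2/\mu_3$ is the constant $-1$, so
$\mu_1=cu$. But the cubic equals $s^2u\ne0$ at $cu$. All limits of
$\eta_d$ below are taken through generic parameters.

We now let $\varepsilon\to0$ with $k\neq2\pi/3$ fixed, and put
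$\tau=\cos(k/2)$. Let $A,B$ be the values of $a,b$ halfway through the
kick, and let the subscripts $-$ and $+$ mark its beginning and end. The
kick leaves $d$ fixed, and
\begin{gather}
b_\pm=B\cos\tfrac\varepsilon2\pm iA\sin\tfrac\varepsilon2,\nonumber\\
\Delta|b|^2=2s\,\mathrm{Im}(A^*B),\qquad
\Delta Z=2iBd\sin\tfrac\varepsilon2. \label{kick}
\end{gather}
At $\varepsilon=0$ the eigenvalues $1,-1,u$ of $M$ are distinct, so the
$P_l$ are analytic in $\varepsilon$. To zeroth order,
$P_1\mathbf v_0=\frac{1+u}4(1,0,1)$,
$P_2\mathbf v_0=\frac{1-u}4(1,0,-1)$ and $P_3\mathbf v_0=0$. The
first-order $b$ components of the first two follow from
$(\mu-cu)b=isd$, and that of the third follows because the three sum to
zero. Absorbing constant phases in the $\phi_l$, and dropping terms of
order $\varepsilon$, we find
\begin{align*}
A&=\tfrac12\big(e^{i\phi_1}\cos\tfrac k4+e^{i\phi_2}\sin\tfrac k4\big),\\
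d&=\tfrac12\big(e^{i\phi_1}\cos\tfrac k4-e^{i\phi_2}\sin\tfrac k4\big),\\
\frac B\varepsilon&=\frac{\cos^2\frac k4}{4\sin\frac k4}e^{i\phi_1}
-\frac{\sin^2\frac k4}{4\cos\frac k4}e^{i\phi_2}
+\frac{\tau}{2\sigma}e^{i\phi_3}.
\end{align*}
The angles $\chi=\phi_2-\phi_1$, $\phi=\phi_3-\arg A$ and
$\alpha=\arg(Ad/u)$ are again independent and uniform. With
$v=\sigma\cos\chi$ we have $|A|^2=(1+v)/4$ and $|d|^2=(1-v)/4$, and
$8\sigma A^*B/\varepsilon$ tends to
\begin{equation}
\Lambda=\tau(2+v)-i\sigma\sin\chi+2\tau\sqrt{1+v}\,e^{i\phi}.
\end{equation}

During the kick $|d|$ and $|a|^2+|b|^2$ are constant, so Eq.~(\ref{f2})
gives $df_2/d|b|=2(|a|+|d|)+O(\varepsilon)>0$. Thus $\Delta E_2$ has
exactly the sign of $T_\varepsilon=4\sigma\Delta|b|^2/\varepsilon^2$.
This function converges with its derivatives to
$T_0=\mathrm{Im}\,\Lambda$. Multiplying $\Delta f_1$ by $|b_+|+|b_-|$
shows that $\Delta E_1$ has exactly the sign of
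$T_\varepsilon+\varepsilon Y_\varepsilon$, where
\begin{equation}
Y_\varepsilon=\frac{8\sigma}{\varepsilon^3}\,
\frac{(|b_+|+|b_-|)\,\Delta|Z|}{W_++W_--|b_+|-|b_-|}.
\end{equation}
By Eq.~(\ref{kick}), $Y_\varepsilon$ is uniformly bounded, and it
converges locally uniformly to a continuous function $Y_0$ away from
$Z=0$. The two evolutions can therefore disagree only near the surface
$T_0=0$. On this surface $|\partial_\phi T_0|=\sqrt\Pi$, and $\Lambda$
takes the two positive values
\begin{equation}
\Lambda_{1,2}=\tau(2+v)\pm\sqrt\Pi,
\end{equation}
where
\begin{align}
\Pi&=4\tau^2(1+v)-\sigma^2\sin^2\chi\nonumber\\
&=\tau^2(2+v)^2-\sigma^2(1-v^2)\nonumber\\
&=(v+2\tau^2)^2+\sigma^2(4\tau^2-1). \label{Pi}
\end{align}
A critical point of $T_0$ on the surface requires a multiple zero of
$\Pi$ in $\chi$. Zeros of $\Pi$ have $\sin\chi\ne0$, so this requires a
double root in $v$. That happens only for $\tau=\frac12$, the excluded
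value $k=2\pi/3$.

We may thus use $T_\varepsilon$ as a coordinate across the surface. The
signs are opposite in a layer of width
$\varepsilon|Y_0|+o(\varepsilon)$, and the increments vanish on a set of
measure $o(\varepsilon)$. The set $Z=0$ meets the surface within the
curve $\alpha=0$. Since $Y_\varepsilon$ is bounded, a thin neighborhood
of that curve contributes an arbitrarily small multiple of
$\varepsilon$. Hence
\begin{equation}
\eta_d=1-\varepsilon g(k)+o(\varepsilon),\qquad
g=2\big\<\delta(T_0)|Y_0|\big\>. \label{law}
\end{equation}
The argument is uniform on compact subsets of
$(0,\pi)\setminus\{2\pi/3\}$, and $g$ is continuous there.

To evaluate $g$, note that on the surface, to leading order,
$B=\varepsilon\Lambda A/(8\sigma|A|^2)$,
$|b_\pm|^2=|B|^2+\varepsilon^2|A|^2/4$ and
$\Delta|Z|=\varepsilon|Bd|\sin\alpha/(4|Z|)$. Therefore
\begin{equation*}
|Y_0|=\frac{|d|\,\Lambda\sqrt{\Lambda^2+\sigma^2(1+v)^2}}{8\sigma|A|^2}\,
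\frac{|\sin\alpha|}{4|Z|\sqrt{1+2|Z|}}.
\end{equation*}
Here $|Z|^2=|Ad|^2+\frac1{16}-\frac12|Ad|\cos\alpha$ and
$|Ad|=\frac14\sqrt{1-v^2}$. Using $|Z|$ as the integration variable, the
average of the last fraction over $\alpha$ is
$(4/\pi)(3+\sqrt{8+v^2})^{-1/2}$. The integral over $\phi$ then gives
\begin{align}
g(k)&=\frac1{\pi^3\sigma}\int_{0<\chi<\pi,\ \Pi>0}h\,d\chi,\label{g}\\
h&=\frac{\sqrt{1-v}\,\sum_{n=1}^2\Lambda_n\sqrt{\Lambda_n^2+\sigma^2(1+v)^2}}
{(1+v)\sqrt\Pi\,\sqrt{3+\sqrt{8+v^2}}}.\nonumber
\end{align}

Three properties of $g$ matter. First, as $k\to0$ we have $\Pi\to4$,
$\Lambda_1\to4$ and $\Lambda_2\to0$, so
\begin{equation}
g(k)\sim\frac{8(\sqrt2-1)}{\pi^2\sigma}. \label{wing}
\end{equation}
Second, as $k\to2\pi/3$ we have $\Pi\to(v+\frac12)^2$. The value
$v=-\frac12$ is attained inside $0<\chi<\pi$, and the numerator of $h$ is
positive there. The limit of $h$ is thus not integrable, and Fatou's
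lemma gives
\begin{equation}
g(k)\to\infty\quad\text{as}\quad k\to2\pi/3. \label{div}
\end{equation}

Third, $g$ is strictly decreasing on $0<k\le\pi/3$, where
$|v|\le\sigma\le\frac12$. To prove it, put
\begin{gather*}
w=\frac{1-v^2}{(2+v)^2},\quad p=\tau^2-\sigma^2w,\quad l=\tau+\sqrt p,\\
m=\frac{\sigma^2w}{l^2},\qquad n=\frac{\sigma(1+v)}{(2+v)l}.
\end{gather*}
Then $w\le\frac13$, $p\ge\frac23$, $l>1.68$, $m<0.03$ and $n<0.18$.
Moreover $h=h_1h_2h_3$, with
\begin{gather*}
h_1=\frac{(2+v)\sqrt{1-v}}{(1+v)\sqrt{3+\sqrt{8+v^2}}},\qquad
h_2=\frac{l^2}{\sqrt p},\\
h_3=\sqrt{1+n^2}+m\sqrt{m^2+n^2}.
\end{gather*}
Let $D=\sigma\partial_\sigma$ at fixed $\chi$, so that $Dv=v$. Since
$|Dw|<1$, we have $0<-Dp<4\sigma^2$. It follows that
\begin{align*}
D\ln h_1&\le-\frac v{2(1-v)}-\frac v{(1+v)(2+v)}\le\frac56,\\
D\ln h_2&=-\frac{2\sigma^2}{\tau l}-\frac{m\,Dp}{2p}<0.
\end{align*}
Also $D\ln l>-0.54$ and $D\ln w<0.23$, so $D\ln n<2$ and $D\ln m<4$.
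These give $D\ln h_3\le2n^2+8m\sqrt{m^2+n^2}<0.11$. Altogether
$D\ln h<1$, so $h/\sigma$ decreases strictly at every $\chi$, as claimed.

The divergence in Eq.~(\ref{wing}) signals a resonance. To resolve it,
let $\varepsilon\to0$ with $k/\varepsilon\to\xi>0$. The vector
$\mathbf v_0$ then tends to the span of $(1,0,1)/\sqrt2$ and $(0,1,0)$,
which is the eigenspace of the limiting map for the eigenvalue 1.
First-order degenerate perturbation theory splits this space according to
\begin{equation}
M\simeq1-i\varepsilon
\begin{pmatrix}0&-1/\sqrt2\\-1/\sqrt2&\xi/2\end{pmatrix}. \label{Heff}
\end{equation}
The eigenvectors are $(\cos\theta,\sin\theta)$ and
$(-\sin\theta,\cos\theta)$, where $\tan2\theta=2\sqrt2/\xi$ and
$0<\theta<\pi/4$. Write $S=\sin2\theta$ and
$\phi_{1,2}=\omega\pm\psi$, with $0<\psi<\pi$. Equation~(\ref{torus})
tends to
\begin{gather*}
a=d=\tfrac12e^{i\omega}Q,\qquad b=\tfrac{i}{\sqrt2}e^{i\omega}S\sin\psi,\\
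Q=\cos\psi+i\cos2\theta\sin\psi,
\end{gather*}
and $W=\frac12\sum_\pm|Q\pm e^{-i\omega}|$.

Per unit $\varepsilon$, the kick adds $ib$ to $a$ and $ia$ to $b$. It
therefore changes $|b|$ by $\frac12\cos\psi$, and it changes $|b|^2$ and
$Z$ as a shift of $Q$ by $-S\sin\psi/\sqrt2$ would. Equation~(\ref{f2})
gives $df_2/d|b|=2(2|a|-|b|)(|a|+|b|)/|a|$. Hence
$\Delta E_1/\varepsilon$ and $\Delta E_2/\varepsilon$ tend to positive
multiples of
\begin{align*}
R_1&=\sqrt2\cos\psi-SG\sin\psi,\\
R_2&=(2-3S^2\sin^2\psi)\cos\psi,
\end{align*}
respectively, where
\begin{equation*}
G=\sum_\pm\frac{\mathrm{Re}(Q\pm e^{-i\omega})}{|Q\pm e^{-i\omega}|}.
\end{equation*}
Both functions are real analytic for $0<\psi<\pi$ and nonzero near
$\psi=0$, so they vanish only on null sets. By dominated convergence,
\begin{equation}
\eta_d\to F(\theta)=\int_0^{2\pi}\!\frac{d\omega}{2\pi}
\int_0^\pi\!\frac{d\psi}{\pi}\,\sgn(R_1R_2), \label{F}
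\end{equation}
and $F$ is continuous on $(0,\pi/4]$.

On this interval $F<1$. For $\theta<\pi/4$ and $\psi=\pi/2$, $G$ is a
nonzero odd function of $\omega$. So $R_1$ takes both signs nearby, while
$R_2$ does not depend on $\omega$. For $\theta=\pi/4$, $\omega=0$ and
$\psi$ just below $\pi/2$, we have $G=0$ and $R_1>0>R_2$. Finally, as
$S\to0$ the signs differ only if $\cos\psi$ lies between $0$ and
$SG\sin\psi/\sqrt2$. There $Q\to i$ and $|G|\to\sqrt2\sin(\omega/2)$ for
$0<\omega<\pi/2$, and likewise in the other quadrants. Thus
$\<|G|\>\to4(\sqrt2-1)/\pi$, and
\begin{equation}
1-F\sim\frac{8-4\sqrt2}{\pi^2}\,S\qquad(\theta\to0). \label{Fsmall}
\end{equation}
With $S\simeq\sqrt2\varepsilon/\sigma$ this agrees with
Eq.~(\ref{wing}), which was derived independently.

We turn to the non-Hermitian tops and return to the variables of
Eq.~(\ref{map}). Put $r=e^{\kappa/4}>1$ and
$\zeta=e^{-i\,\mathrm{Re}\,k}$. The eigenvalues in Eq.~(\ref{blockB})
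have modulus $r^2$, and the four in Eq.~(\ref{blockC}) all have modulus
$r^3$. A single mode can dominate only if a root of Eq.~(\ref{cubic})
exceeds $r^3$ in modulus. With $\lambda=r^3z$, the cubic becomes
\begin{equation*}
p_0(z)=z^3-cr\zeta z^2-cr^{-2}\zeta z+r^{-1}\zeta^2.
\end{equation*}
We count its roots by the Schur--Cohn method \cite{marden}. For a monic
polynomial $p$ of degree $n$ with $|p(0)|<1$, let
$p^*(z)=z^n\overline{p(1/\bar z)}$. On the unit circle $|p^*|=|p|$. So
$p$ and $p-p(0)p^*$ have the same zeros on the circle, and if there are
none, Rouch\'e's theorem gives them equally many inside. Two steps yield
\begin{gather*}
p_0-p_0(0)p_0^*=(1-r^{-2})\,z\,p_1,\\
p_1=z^2-c(r+r^{-1})\zeta z+c\zeta,\\
p_1-p_1(0)p_1^*=z\big[s^2z-c(r+r^{-1})(\zeta-c)\big].
\end{gather*}
Hence exactly one root of $p_0$ lies outside the unit circle, and two lie
inside, if
\begin{equation}
2c\cosh(\kappa/4)\sqrt{(1-c)^2+4c\sigma^2}>s^2. \label{threshold}
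\end{equation}
All three lie inside if the inequality is reversed.

In the reversed case the blocks (\ref{blockC}) dominate. They grow at the
same rate, so their relative weight is never forgotten and there is no
unique stationary state. Their vectors have the form
$|y\>|\varphi\>+|\varphi'\>|y\>$ and Schmidt rank at most two. By
convexity of the trace norm, an initial state with weight in these blocks
has a log-negativity whose upper limit is at most 1.

Under Eq.~(\ref{threshold}), every initial state that the dominant
spectral projector does not annihilate converges to the same pure state.
If $\lambda=q\nu$ is the dominant root, this state is
\begin{gather}
(a,b,d)\propto\big(\lambda(\nu-c),\;is,\;\nu-c\big),\label{vec}\\
2^{\Ns}=\frac{(|a|+|b|+|d|)^2}{|a|^2+|b|^2+|d|^2}.\label{Ns}
\end{gather}
For all such parameters we claim that
\begin{equation}
\Ns<\log_2\big(\tfrac32+\sqrt2\big)\approx1.543. \label{bound}
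\end{equation}
The stationary state therefore stays a fixed distance below the maximal
value $\log_23\approx1.585$.

To prove the bound, set $|d|=1$ and $|a|^2=|\lambda|^2=\ell^3$. Dominance
means $\ell>r^2$, so $\ell>1$ and $|q|^2<\ell^4$. Equation~(\ref{map})
gives $\ell^3(\ell^3+|b|^2)=|q|^2(|b|^2+1)$, and hence
\begin{equation}
|b|^2>\ell(\ell+1). \label{bigb}
\end{equation}
If $\ell^2>\ell+1$, then $\ell>1.6$ and the normalized weight of $|zz\>$
is below $\frac19$. The Cauchy--Schwarz inequality then gives
$2^{\Ns}<(\frac43+\frac13)^2<\frac32+\sqrt2$. If $\ell^2\le\ell+1$, then
$\ell(\ell+1)\ge|a|^2$, and Eq.~(\ref{Ns}) decreases in $|b|$ for
$|b|\ge|a|$. Its value at $|b|^2=\ell(\ell+1)$ gives
\begin{equation*}
2^{\Ns}<1+\frac2{H(H^2-2)}+2\,\frac{H-1}{H^2-2}\sqrt{1+\frac2H},
\end{equation*}
where $H=\ell^{1/2}+\ell^{-1/2}>2$. Both nonconstant terms decrease with
$H$, and the value at $H=2$ is $\frac32+\sqrt2$.

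For weak monitoring, $\kappa\to0^+$, the dependence on $k$ is explicit.
At $\kappa=0$, Eq.~(\ref{threshold}) reads
\begin{equation}
\sigma^2>\frac{(1-c)^3(1+3c)}{16c^3}. \label{thr0}
\end{equation}
Assume this. Any limit of the dominant root has $|\nu|=1$, so $|a|=|d|$,
and $X=|d/b|^2\le\frac12$ by Eq.~(\ref{bigb}). Equations~(\ref{cubic})
and (\ref{vec}) give
\begin{gather*}
1-q=\frac{(\nu+1)[\nu^2-(1+c)\nu+1]}{\nu^2(\nu-c)},\\
|\nu-c|^2=s^2X.
\end{gather*}
Taking the squared modulus and inserting
$2c\,\mathrm{Re}\,\nu=1+c^2-s^2X$, we obtain
\begin{gather}
\sigma^2=\frac{(1-c)[1+c-(1-c)X][1-(1+c)X]^2}{4c^3X},\label{X}\\
\Ns=\log_2\frac{(1+2\sqrt X)^2}{1+2X}.\label{NX}
\end{gather}
On $0<X\le\frac12$, the right side of Eq.~(\ref{X}) decreases strictly
from infinity to the right side of Eq.~(\ref{thr0}), while
Eq.~(\ref{NX}) increases. So $X$ is unique, and $\Ns$ is strictly
decreasing in $\sigma$ at every coupling. At the threshold, which is
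reached whenever $c>\frac13$, we have $X\to\frac12$. The bound
(\ref{bound}) is therefore sharp.

These formulas account for the data of Ref.~\cite{lixu}. They give
$\Ns\approx0.142$ at $k=9$ and $\varepsilon=0.05$, where about $0.14$ was
found. The threshold lies at $\varepsilon\approx0.80$ for $k=0.25$ and at
$\varepsilon\approx1.23$ for $k=3$. In the first case the simulated
entanglement peaked between $0.7$ and $0.8$ and then fell to 1. In the
second it peaked near $\varepsilon=1$, at a quoted height of $1.55$ that
should be compared with Eq.~(\ref{bound}), and converged very slowly
beyond.

We can now compare $\eta_d$ and $\Ns$. At fixed $k$ and small
$\varepsilon$ the dominant root is close to $q$. Equation~(\ref{map})
gives $(\lambda^2-cq)d=isqb$ and $a=\lambda d$, so
\begin{equation}
\Ns=\frac{2\varepsilon}{\ln2}\,
\frac{\cosh(\kappa/2)}{\sqrt{\sinh^2(\kappa/2)+\sigma^2}}+O(\varepsilon^2).
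\label{Nweak}
\end{equation}
For every $\kappa>0$, and for $\kappa\to0^+$, the leading term decreases
strictly on $0<\mathrm{Re}\,k<\pi$. Since $g$ decreases on $(0,\pi/3]$,
any two kick strengths $k_1<k_2$ in that interval satisfy
\begin{equation}
\Ns(k_1)>\Ns(k_2),\qquad\eta_d(k_1)<\eta_d(k_2)
\end{equation}
for all sufficiently small $\varepsilon$ at which both are generic. This
is the antimonotonic relation.

Inside the resonance, with $\kappa\to0^+$ taken first, Eq.~(\ref{X})
tends to $\xi^2X=(1-2X)^2$, whose solution is $2X=\tan^2\theta$. Thus
\begin{equation}
\Ns\to2\log_2(\cos\theta+\sqrt2\sin\theta),\qquad\eta_d\to F(\theta).
\end{equation}
The first expression is strictly increasing, so in this limit $\eta_d$ is
a function of $\Ns$ alone. By Eq.~(\ref{Fsmall}),
\begin{equation}
\frac{1-\eta_d}{\Ns}\to\frac{4(\sqrt2-1)\ln2}{\pi^2}\approx0.116
\qquad(\theta\to0).
\end{equation}
Because $F$ is continuous and below 1 on $(0,\pi/4]$, this ratio stays
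between two positive constants across the whole resonance.

This also identifies the mechanism. Along the $y$ axis, $|yy\>$ is the
pair state $|0,0\>$ and $|xx\>+|zz\>$ is $|1,-1\>+|{-1},1\>$.
Equation~(\ref{Heff}) describes their resonant conversion, the
spin-mixing process known from spinor condensates \cite{law}. Monitoring
favors $|0,0\>$, and the admixture of the other pair entangles the
stationary state. The same conversion moves the phase of $Z$, which
enters $E_1$ but not $E_2$, and so shifts the turning points of one
evolution against those of the other. A single mixing angle sets both
effects. Classical chaos does not enter: both quantities take the same
values at $k=0.25$, where the classical top is regular, and at
$k=2\pi-0.25$, where it is strongly chaotic.

Away from the resonance the relation fails. By Eq.~(\ref{div}) and the
continuity of $g$, there are closed intervals $I_1<I_2$ of positive
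length in $(0,2\pi/3)$ with $\max_{I_1}g<\min_{I_2}g$. Fix any
$\kappa>0$, or take $\kappa\to0^+$. For all sufficiently small
$\varepsilon$, and all but countably many $k_1\in I_1$ and $k_2\in I_2$,
Eqs.~(\ref{law}) and (\ref{Nweak}) give
\begin{equation}
\Ns(k_1)>\Ns(k_2),\qquad\eta_d(k_1)>\eta_d(k_2). \label{fail}
\end{equation}
The violation survives a small change of the initial state. As
$(\gamma_1,\gamma_2)\to(i,-i)$, the integrand of $\eta_d$ on the closure
of the $\hat U^t$ converges wherever both increments are nonzero. The
remaining set has measure $o(\varepsilon)$, whereas the gap in
Eq.~(\ref{fail}) is of order $\varepsilon$. For each such
$\varepsilon,k_1,k_2$, Eq.~(\ref{fail}) therefore holds on an open set of
initial coherent states, and for the average over any ensemble in that
set.

In summary, we have determined the stationary entanglement of the
non-Hermitian coupled spin-1 tops, its existence threshold and its
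supremum. For weakly coupled tops started at opposite poles, we have
proved the antimonotonic relation of Ref.~\cite{lixu} on the flanks of
the resonance, traced it to spin mixing, and shown that it is false as a
general statement. The results on $\Ns$ do not depend on a choice of
initial state, whereas the formulas for $\eta_d$ do, and they do not
cover the states simulated in Ref.~\cite{lixu}. We have not proved that
$F$ is monotonic throughout the resonance. Whether an average over all
coherent states restores the relation also remains open.

\end{document}
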